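\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sch}[1]{\mathrm{Sch}_{#1}}
\newcommand{\s}[4]{S^{#1}_{#2,#3,#4}}
\newcommand{\T}[4]{T^{#1}_{#2,#3,#4}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}

\title[Extended avoidance row by row]{Pattern avoidance in alternating sign rectangles: Extended avoidance row by row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"ongesberg, Konvalinka, and Linusson found a system of recurrences for the number of alternating sign rectangles that extendably avoid one of the patterns $312$, $132$, $213$, $231$. We give a short, self-contained proof of this system. Reading a $312$-avoiding rectangle row by row produces a lattice path, and one first-return decomposition of these paths serves both $312$ and $213$. The other two patterns follow by cutting at an empty row. The encoding also proves the closed formula that these authors conjectured for the pattern $312$.
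\end{abstract}

\maketitle

\section{Introduction}

Alternating sign matrices (ASMs) generalize permutation matrices; see \cite{Bre99} for their history. It is therefore natural to ask which results on pattern-avoiding permutations carry over to them. Johansson and Linusson \cite{JL07} showed that the ASMs avoiding any one of $312$, $132$, $213$, $231$ are counted by the large Schr\"oder numbers. Growth rates for arbitrary patterns were studied in \cite{BESST26}.

Recently, H\"ongesberg, Konvalinka, and Linusson \cite{HKL} turned to \emph{alternating sign rectangles} (ASRs). Adapting a notion from \cite{EL95,Lin02}, they count the $r\times k$ ASRs with $d$ nonempty rows that can be extended to an ASM avoiding $\pi$. Their main result \cite[Section~4]{HKL} is a system of recurrences that determines this number, $\s{\pi}{r}{k}{d}$, for each of the four patterns above. Most of the work lies in the six recurrences for $312$ and $213$. Each comes from a block decomposition of the matrices in question, five of these arguments split further according to the presence of a $-1$, and the initial values are taken from \cite{JL07}.

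Our aim is a simpler proof. We replace the six decompositions by one question: which rows can be appended to an extendably $312$-avoiding ASR? The answer, Lemma~\ref{lem:row}, turns the matrix into a lattice path and makes the initial values evident. The pattern $213$ needs no structural analysis of its own, because completing the columns and turning the matrix upside down reduces it to $312$. Five of the six recurrences are then instances of one first-return identity, and the sixth is read off from the encoding. For $132$ and $231$ we keep the short decomposition of \cite{HKL}, for which we include a proof. As a by-product, we obtain the closed formula for $\s{312}{r}{k}{d}$ proposed in \cite[Conjecture~4.5]{HKL}.

The encoding has classical ancestors. For permutation matrices it is essentially Knuth's stack encoding \cite{Knu73}, or Krattenthaler's bijection with Dyck paths via left-to-right extrema \cite{Kra01}. For ASMs, the first-return decomposition of our paths corresponds to the matrix decomposition by which the bijection of \cite{JL07} is recursively defined. The $1$s that are forced in every extension, which we collect in a border, are used throughout \cite{HKL}. Our proofs do not rely on any result of these papers.

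Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:rows} constructs the encoding. The recurrences are stated and proved in Section~\ref{sec:recursive}. Section~\ref{sec:closed}, which is not needed for them, contains the proof of the conjecture, and Section~\ref{sec:conclusion} comments on the patterns $123$ and $321$.

\section{Definitions}\label{sec:def}

Let $r,k\ge0$. An \emph{ASR} of size $r\times k$ is a matrix with entries in $\{-1,0,1\}$ whose nonzero entries alternate in sign along rows and columns, starting with $1$ at the top of each nonempty column, and starting and ending with $1$ in each nonempty row. Here \emph{empty} means identically zero. We write $e_j$ for the row whose only nonzero entry is a $1$ in column $j$.

Every column sums to $0$ or $1$, and we call it \emph{open} or \emph{closed} accordingly. A row appended to an ASR must have its $1$s in open columns and its $-1$s in closed ones. The first and the last nonempty column contain no $-1$, so they are closed. An ASR with $d$ nonempty rows has exactly $d$ closed columns. It is \emph{row-complete} if $d=r$, \emph{balanced} if $d=k$, and an \emph{ASM} if both hold.

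Let $\pi$ be a permutation of length three. An \emph{occurrence} of $\pi$ in a matrix is a triple of $1$s in distinct rows and columns whose column indices, read from top to bottom, are ordered like $\pi$. A matrix without occurrences \emph{avoids} $\pi$. An \emph{extension} of an ASR $R$ is an ASM with $R$ as its upper left corner, and $R$ \emph{extendably avoids} $\pi$ if some extension avoids $\pi$. We let $\s{\pi}{r}{k}{d}$ be the number of such $R$ of size $r\times k$ with $d$ nonempty rows. It is zero unless $0\le d\le r,k$.

One matrix can stand in for all extensions. Let $\overline R$ be obtained from $R$ by adding a \emph{border}, consisting of a column $k+1$ with a $1$ in each empty row and a row $r+1$ with a $1$ in each open column of $R$. All other new entries are $0$.

\begin{lemma}\label{lem:border}
An ASR $R$ extendably avoids $\pi$ if and only if $\overline R$ avoids $\pi$.
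\end{lemma}

\begin{proof}
Every extension has a $1$ to the right of each empty row of $R$ and a $1$ below each open column. An occurrence in $\overline R$ uses at most one $1$ of the border row and at most one of the border column, so pushing these outwards gives an occurrence in the extension.

For the converse, \emph{spread} the border row: replace it by the rows $e_j$, one for each open column $j$, listed by increasing $j$ if $\pi(2)>\pi(3)$ and by decreasing $j$ otherwise. An occurrence of $\pi$ cannot meet two of the new rows, so spreading neither creates nor destroys occurrences. Spread the border column in the transposed manner, using $\pi^{-1}$. The result is an extension of $R$.
\end{proof}

In particular, $\s{\pi}{r}{k}{0}=1$ and $\s{\pi}{r}{1}{1}=r$.

A \emph{path} is a word in the steps $\sE=(1,0)$, $\sN=(0,1)$, $\sD=(1,1)$ that, started at the origin, stays weakly below the line $y=x$. The paths ending at $(n,n)$ are the \emph{Schr\"oder paths} of size $n$. Their number is the large Schr\"oder number $\Sch{n}$, and we put $\Sch{-1}=1$.

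\section{Pattern avoidance row by row}\label{sec:rows}

Deleting the last row of an ASR preserves extendable avoidance. We can therefore build all extendably $312$-avoiding ASRs with $k$ columns by appending one row at a time.

Let $R$ be such an ASR, and let $b$ be the last column in which $\overline R$ has a $1$ above its border row ($b=0$ if $R$ has no rows). Thus $b$ is the last nonempty column of $R$ if $R$ is row-complete, and $b=k+1$ otherwise. Let $a$ be the last open column of $R$ to the left of $b$, if there is one.

\begin{lemma}\label{lem:row}
Appending a row $\rho$ to $R$ gives an extendably $312$-avoiding ASR if and only if $\rho$ is one of
\[
0,\qquad e_j,\qquad e_a,\qquad e_a-e_b+e_j\qquad(b<j\le k),
\]
where the last two require that $a$ exists.
\end{lemma}

\begin{proof}
Let $R'$ be the longer matrix. Suppose that it is an extendably $312$-avoiding ASR and that $\rho\ne0$. The first $1$ of $\rho$ lies in an open column $c$ of $R$, so $c\ne b$. If $c>b$, no later column is closed, and $\rho=e_c$. If $c<b$, every column strictly between $c$ and $b$ is closed in $R'$, since otherwise its border $1$ would complete an occurrence of $312$. Hence $\rho$ can have a $-1$ only in column $b$, so $\rho=e_c$ or $\rho=e_c-e_b+e_j$ with $j>b$. The columns between $c$ and $b$ were then already closed in $R$, and $c=a$.

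Conversely, each listed row yields an ASR $R'$. An occurrence of $312$ in $\overline{R'}$ would start above $\rho$, so its second and third entries would lie to the left of column $b$. In those columns, $\overline{R'}$ arises from $\overline R$ by inserting a zero row above the border row and possibly lifting the rightmost border $1$, the one in column $a$, into it. Since the third entry is to the right of the second, they cannot both lie in these two rows. Merging the two rows would thus give an occurrence in $\overline R$, which is impossible.
\end{proof}

Call a path \emph{admissible} if it is empty or begins with $\sD$. For $0\le d\le r,k$, a \emph{code of type $(r,k,d)$} is a pair $(P,t)$, where
\begin{itemize}
\item $P$ is an admissible path ending at a point $(b,n)$ with $b\le k$;
\item $t$ is a binary word of length $r-n$ with $d-n$ ones that is empty or begins with $0$.
\end{itemize}

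\begin{prop}\label{prop:code}
The ASRs counted by $\s{312}{r}{k}{d}$ are in bijection with the codes of type $(r,k,d)$.
\end{prop}

\begin{proof}
We record the choices made in Lemma~\ref{lem:row}. Above the first empty row, write
\[
e_j\longmapsto \sD\,\sE^{\,j-b-1}\quad(b<j\le k),\qquad
e_a-e_b+e_j\longmapsto \sN\,\sE^{\,j-b}\quad(b\le j\le k),
\]
where the row $e_a$ is included as the case $j=b$. After $n$ rows we have reached the point $(b,n)$, and there are $b-n$ open columns to the left of $b$. So $a$ exists exactly when a step $\sN$ would not cross the diagonal. Every admissible path factors uniquely into pieces of these two kinds, by cutting before each $\sD$ and each $\sN$.

From the first empty row on, the only rows are $0$ and $e_a$, which we record in $t$ as $0$ and $1$. Here $a$ exists as long as there are fewer than $k$ nonempty rows. As $d\le k$, this puts no further restriction on $t$.
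\end{proof}

For example, the following ASR has the code $(\sD\sE\sN\sE\sE\sN,\,01)$ of type $(5,5,4)$:
\[
\begin{pmatrix}
0&1&0&0&0\\
1&-1&0&1&0\\
0&0&1&0&0\\
0&0&0&0&0\\
0&0&0&0&1
\end{pmatrix}
\qquad
\begin{array}{l}
\sD\sE\\ \sN\sE\sE\\ \sN\\ 0\\ 1
\end{array}
\]

For $n\ge1$, the codes of type $(n,n,n)$ are the pairs $(\sD W,\varnothing)$ with $W$ a Schr\"oder path of size $n-1$. Since reflections of ASMs are ASMs, we recover the result of \cite{JL07}:
\begin{equation}\label{eq:ASM}
\s{\pi}{n}{n}{n}=\Sch{n-1}\qquad\text{for } n\ge0 \text{ and } \pi\in\{312,132,213,231\}.
\end{equation}

\section{Recursive enumeration of extendably avoiding rectangles}\label{sec:recursive}

Theorems~\ref{thm:312}, \ref{thm:213}, and~\ref{thm:132} below make up the system of \cite[Section~4]{HKL}. Together with \eqref{eq:ASM} and $\s{\pi}{r}{k}{0}=1$, they determine all the numbers $\s{\pi}{r}{k}{d}$ for the four patterns, by induction on $r+k$.

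We begin with the identity behind the first two theorems. Let $\T{m}{r}{k}{d}$ be the number of codes of type $(r,k,d)$ whose path has at least $m$ steps $\sD$ that are not preceded by any $\sN$. Thus $T^m=S^{312}$ for $m\le0$, and $\T{m}{r}{k}{d}=0$ for $m>d$.

\begin{prop}\label{prop:return}
For $m\ge0$ and $1\le d\le r,k$, we have
\begin{equation}\label{eq:return}
\T{m}{r}{k}{d}=\T{m-1}{r-1}{k-1}{d-1}
+\sum_{p=1}^{d-1}\T{m}{p}{p}{p}\left(\s{312}{r-p}{k-p}{d-p}-\binom{r-p-1}{d-p}\right)+H,
\end{equation}
where $H=\T{m}{r}{k-1}{d}$ if $d<k$, and $H=\sum_{i=1}^{r-k}\T{m}{r-i}{k-1}{k-1}$ if $d=k$.
\end{prop}

\begin{proof}
The three terms correspond to the three possible forms of the path in a code $(P,t)$.

First, let $P=\sD P'$ with $P'$ admissible. Then $(P',t)$ is any code counted by $\T{m-1}{r-1}{k-1}{d-1}$.

Second, let $P=\sD\sE W_1\sN W_2$, where the displayed $\sN$ is the first return to the diagonal after the displayed $\sE$, say at $(p+1,p+1)$. Then $(\sD W_1,\varnothing)$ is any code counted by $\T{m}{p}{p}{p}$, and $(\sD W_2,t)$ is any code of type $(r-p,k-p,d-p)$ with a nonempty path. The binomial coefficient counts the codes of this type with an empty path.

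Third, let $P$ be empty, or let $P=\sD\sE W$ never return to the diagonal. Put $P'=\varnothing$ or $P'=\sD W$, respectively. Then $P'$ is any admissible path ending at an abscissa at most $k-1$, and it has the same sequence of steps $\sD$ and $\sN$ as $P$. If $d<k$, the pairs $(P',t)$ are counted by $\T{m}{r}{k-1}{d}$. If $d=k$, then $t$ contains a $1$, because $P'$ ends at a height less than $k$. Write $t=t'\,1\,0^{i-1}$. Then $(P',t')$ is any code counted by $\T{m}{r-i}{k-1}{k-1}$ with $t'\neq\varnothing$, and the last condition is equivalent to $i\le r-k$.
\end{proof}

\subsection{Extendably 312-avoiding ASRs}

The following theorem contains Propositions~4.2 and~4.3 and Theorem~4.4 of \cite{HKL}.

\begin{thm}\label{thm:312}
For $1\le r\le k$, we have
\begin{equation}\label{eq:312a}
\s{312}{r}{k}{r}=\s{312}{r}{k-1}{r}+\s{312}{r-1}{k-1}{r-1}+\sum_{i=2}^{r}\Sch{i-2}\,\s{312}{r+1-i}{k+1-i}{r+1-i}.
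\end{equation}
For $1\le k<r$, we have
\begin{equation}\label{eq:312b}
\s{312}{r}{k}{k}=\sum_{j=0}^{k}\s{312}{j}{k}{j}\binom{r-j-1}{k-j}.
\end{equation}
For $0\le d<r,k$, we have
\begin{equation}\label{eq:312c}
\s{312}{r}{k}{d}=\s{312}{r}{k-1}{d}+\s{312}{r-1}{k-1}{d-1}
+\sum_{i=2}^{d}\Sch{i-2}\left(\s{312}{r+1-i}{k+1-i}{d+1-i}-\binom{r-i}{d+1-i}\right).
\end{equation}
\end{thm}

\begin{proof}
Setting $m=0$ and $p=i-1$ in \eqref{eq:return} gives \eqref{eq:312a} and \eqref{eq:312c}; the latter is trivial for $d=0$. Sorting the codes by the final height $j$ of the path gives \eqref{eq:312b}.
\end{proof}

\subsection{Extendably 213-avoiding ASRs}

The parameter $m$ accounts for the pattern $213$.

\begin{lemma}\label{lem:flip}
For $0\le d\le r,k$ and $m=k-d$, we have $\s{213}{r}{k}{d}=\T{m}{r+m}{k}{k}$. In particular, $\s{213}{r}{k}{k}=\s{312}{r}{k}{k}$.
\end{lemma}

\begin{proof}
Given an $r\times k$ ASR $R$ with open columns $j_1<\dots<j_m$, let $R^*$ consist of the rows $e_{j_1},\dots,e_{j_m}$, followed by the rows of $R$ in reverse order. This is a bijection onto the balanced $(r+m)\times k$ ASRs that begin with $m$ rows $e_j$ of increasing index. Up to a zero row, $\overline{R^*}$ is obtained by spreading the border row of $\overline R$ for $\pi=213$, as in the proof of Lemma~\ref{lem:border}, and turning the result upside down. So $R$ extendably avoids $213$ if and only if $R^*$ extendably avoids $312$. In the code of $R^*$, the condition on the first $m$ rows says that the first $m$ pieces begin with $\sD$.
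\end{proof}

We obtain Propositions~4.7 and~4.8 and Theorem~4.9 of \cite{HKL}.

\begin{thm}\label{thm:213}
For $1\le r<k$, we have
\begin{equation}\label{eq:213a}
\s{213}{r}{k}{r}=\s{213}{r}{k-1}{r}+\sum_{i=1}^{r}\Sch{i-1}\,\s{213}{r-i}{k-i}{r-i}.
\end{equation}
We have $\s{213}{r}{1}{1}=r$ and, for $2\le k<r$,
\begin{multline}\label{eq:213b}
\s{213}{r}{k}{k}=\s{213}{r-1}{k-1}{k-1}+\sum_{i=1}^{r-k+1}\s{213}{r-i}{k-1}{k-1}\\
+\sum_{i=r-k+2}^{r-1}\Sch{r-i-1}\left(\s{213}{i}{k-r+i}{k-r+i}-\binom{i-1}{k-r+i}\right).
\end{multline}
For $0\le d<r,k$, we have
\begin{multline}\label{eq:213c}
\s{213}{r}{k}{d}=\s{213}{r}{k-1}{d}+\sum_{i=1}^{r-d+1}\s{213}{r-i}{k-1}{d-1}\\
+\sum_{i=r-d+2}^{r}\s{213}{r-i}{k-d+r-i}{r-i}\left(\s{213}{i}{d-r+i}{d-r+i}-\binom{i-1}{d-r+i}\right).
\end{multline}
\end{thm}

\begin{proof}
The cases $d=0$ and $d=k=1$ follow from the values noted after Lemma~\ref{lem:border}, so let $d\ge1$ and $k\ge2$. Apply \eqref{eq:return} to $\T{m}{r+m}{k}{k}$ with $m=k-d$. Only the terms with $p\ge\max(m,1)$ contribute. Substituting $p=r+m-i$ and rewriting every term by Lemma~\ref{lem:flip}, we get
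\begin{multline*}
\s{213}{r}{k}{d}=X+\sum_{i=1}^{r-d}\s{213}{r-i}{k-1}{d-1}\\
+\sum_{i=r-d+1}^{\ell}\s{213}{r-i}{k-d+r-i}{r-i}\left(\s{213}{i}{d-r+i}{d-r+i}-\binom{i-1}{d-r+i}\right),
\end{multline*}
where $(X,\ell)=(\s{213}{r}{k-1}{d},\,r)$ if $d<k$, and $(X,\ell)=(\s{213}{r-1}{k-1}{k-1},\,r-1)$ if $d=k$. By \eqref{eq:ASM}, the case $d=r<k$ is \eqref{eq:213a}. Since $\s{213}{i}{1}{1}=i$, the term $i=r-d+1$ of the second sum equals $\s{213}{d-1}{k-1}{d-1}$. Moving it to the first sum gives \eqref{eq:213c} and, again by \eqref{eq:ASM}, also \eqref{eq:213b}.
\end{proof}

\begin{remark}
In \cite[Proposition~4.7]{HKL}, the range of \eqref{eq:213a} is printed as $1\le r\le k$. The square case has to be excluded: for $r=k=2$, the left side is $2$ and the right side is $3$. Nothing is lost, as this case is the initial value \eqref{eq:ASM}.
\end{remark}

\subsection{Extendably 132- and 231-avoiding ASRs}

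It remains to prove Theorems~4.6 and~4.10 of \cite{HKL}. As is done there, we cut at the first empty row.

\begin{thm}\label{thm:132}
We have $\s{132}{r}{k}{r}=\s{312}{r}{k}{r}$ and $\s{231}{r}{k}{r}=\s{213}{r}{k}{r}$. For $\pi\in\{132,231\}$, $0\le d<r$, and $d\le k$, we have
\[
\s{\pi}{r}{k}{d}=\sum_{i=1}^{d+1}\Sch{i-2}\,\s{\pi}{r-i}{k+1-i}{d+1-i}.
\]
\end{thm}

\begin{proof}
The border column of a row-complete ASR is zero, so the first two identities follow from Lemma~\ref{lem:border} by reversing the order of the columns.

Now let $R$ extendably avoid $231$, let $i$ be its first empty row, and let $b$ be the last nonempty column of the top $i-1$ rows ($b=0$ if $i=1$). Because of the border $1$ in row $i$, no column to the left of $b$ has a $1$ below row $i$ in $\overline R$. These columns are therefore closed in the top $i-1$ rows and zero below them. The same holds for column $b$: it is closed in the top rows, and a further $-1$ would need a $1$ to its left. Hence $b=i-1$, and $R$ has the first of the two forms
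\[
\begin{pmatrix}M&0\\0&0\\0&R'\end{pmatrix},\qquad\qquad
\begin{pmatrix}0&M\\0&0\\R'&0\end{pmatrix},
\]
where the middle row is row $i$, $M$ is an ASM of order $i-1$, and $R'$ is an ASR. For $132$, the same argument with left and right interchanged among the columns of $R$ gives the second form.

Conversely, let $R$ have the form belonging to $\pi$, and consider an occurrence of $\pi$ in $\overline R$. Neither its first nor its third entry is in the border column. If the first entry lies in $M$, then so does the third, being to its left (for $231$) or right (for $132$), and hence so does the second. Otherwise, the occurrence lies in $\overline{R'}$. Thus $R$ extendably avoids $\pi$ exactly when $M$ and $R'$ do, and \eqref{eq:ASM} completes the proof.
\end{proof}

\section{Combinatorial interpretations and a closed formula}\label{sec:closed}

\subsection{Schr\"oder ballot numbers and little Schr\"oder numbers}

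Let $\Sch{p,q}$ be the number of paths ending at $(p,q)$. Every nonempty Schr\"oder path begins with $\sE^j\sD$ or $\sE^j\sE\sN$ for some $j\ge0$, and exchanging these two prefixes is an involution $\iota$. The encoding now gives Theorems~5.2 and~5.7 of \cite{HKL} directly.

\begin{cor}\label{cor:ballot}
For $1\le n\le k$, we have
\[
\s{312}{n}{k}{n}=\sum_{p=n-1}^{k-1}\Sch{p,n-1}
\qquad\text{and}\qquad
\s{213}{n-1}{n+1}{n-1}=\tfrac12\Sch{n}.
\]
\end{cor}

\begin{proof}
For the first identity, delete the initial $\sD$ from each code. By Lemma~\ref{lem:flip} and the same deletion, $\s{213}{n-1}{n+1}{n-1}=\T{2}{n+1}{n+1}{n+1}$ counts the Schr\"oder paths of size $n$ that begin with some $\sE^j\sD$. The involution $\iota$ shows that these are half of all paths.
\end{proof}

\subsection{A closed formula for the pattern 312}

We now prove \cite[Conjecture~4.5]{HKL}. Let $C_j$ be the $j$th Catalan number, and let $\binom nj=[z^j](1+z)^n$ for all integers $n$ and $j$.

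\begin{thm}
For $0\le d\le r,k$, we have
\begin{multline*}
\s{312}{r}{k}{d}=\sum_{i=1}^{d}2^{i-1}\binom ki\left(\binom{r-2}{d-i}-2\binom{r-2}{d-i-2}\right)+\binom rd\\
+\sum_{i\ge0}C_{2i}\binom{r-1+2i}{d-1-2i}+2\sum_{i=1}^{d}(-1)^i\binom{r}{d-i}.
\end{multline*}
\end{thm}

\begin{proof}
Fix $k$. For $1\le d<r$, both sides satisfy $f(r,d)=f(r-1,d)+f(r-1,d-1)$. On the right this is Pascal's rule. On the left it follows from Lemma~\ref{lem:row}, since the last row is $0$ or $e_a$. Both sides equal $1$ for $d=0$, and $k$ for $r=d=1$. It thus suffices to treat $r=d=n\ge2$.

For $p,q\ge0$, put
\[
g(p,q)=[z^q]\,(1+2z)^p(1+z)^{q-1}(1-2z^2).
\]
Then $g(p,0)=1$, and the identity $(1+2z)(1+z)=(1+z)+z(1+2z)+z$ gives
\[
g(p,q)=g(p-1,q)+g(p,q-1)+g(p-1,q-1)\qquad(p,q\ge1).
\]
The Delannoy numbers $\Delta(p,q)=[z^q](1+2z)^p(1+z)^q=\sum_i2^i\binom pi\binom qi$ are symmetric in $p$ and $q$. Since $1-2z^2=(1+z)-z(1+2z)$, we get $g(q-1,q)=\Delta(q-1,q)-\Delta(q,q-1)=0$ for $q\ge1$. These are the recurrence and the boundary values for paths, so $g(p,q)=\Sch{p,q}$ whenever $p\ge q$.

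Let $h_p=(1+2z)^p(1+z)^{n-2}(1-2z^2)$. As $h_{p+1}-h_p=2zh_p$, the sum in Corollary~\ref{cor:ballot} telescopes to $\frac12[z^n](h_k-h_{n-1})$. Moreover, $[z^n]h_{n-1}=g(n-1,n)-g(n-1,n-1)=-\Sch{n-1}$. Hence
\begin{equation}\label{eq:rowcomplete}
\s{312}{n}{k}{n}=\tfrac12[z^n]h_k+\tfrac12\Sch{n-1}.
\end{equation}
For $r=d=n$, the four terms of the asserted formula are
\[
\tfrac12[z^n](h_k-h_0)=\tfrac12[z^n]h_k+1,\qquad 1,\qquad \tfrac12\Sch{n-1},\qquad -2.
\]
For the third, note that $C_j\binom{n-1+j}{n-1-j}$ counts the Schr\"oder paths of size $n-1$ with $j$ steps $\sN$, and that $\iota$ changes the parity of $j$. The four terms add up to \eqref{eq:rowcomplete}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Lemma~\ref{lem:border} also applies to the patterns $123$ and $321$, but Proposition~\ref{prop:code} has no direct analogue for them. At least $\lfloor n/3\rfloor!$ ASMs of order $n$ avoid either pattern \cite[Theorem~1.1]{BESST26}, which rules out an encoding by words of linear length over a fixed alphabet. Their enumeration remains open.

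\end{document}
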